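\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\title[Polar coordinates and integrability of the rolling ball]{POLAR COORDINATES, THE NEUMANN SYSTEM, AND INTEGRABILITY OF THE RUBBER BALL ROLLING OVER A SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gaji\'c and Jovanovi\'c proved that, for a special inertia operator, the reduced motion of an $n$-dimensional ball rolling without slipping and twisting over a sphere of half its radius is trajectory equivalent to the Neumann system at zero energy, and hence completely integrable. We give a half-page proof of this theorem. In suitable polar coordinates the equation of motion is already the Neumann equation, and its Lagrange multiplier, which equals twice the energy, is the strength of the potential. Neither the Chaplygin Hamiltonization nor the Maupertuis principle is needed.
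\end{abstract}

\maketitle

\section{Introduction}

Let a balanced ball of radius $\rho$, mass $m$ and inertia operator $\mathbb I\colon so(n)\to so(n)$ roll without slipping and twisting over a fixed sphere of radius $\sigma$ in $\R^n$, $n\ge 3$. After the reduction of the rotational symmetry, the motion is described by the unit normal $\gamma$ at the contact point, written in the frame of the ball. It obeys the equation (see Jovanovi\'c \cite{Jo})\footnote{By $(\cdot,\cdot)$ we denote the Euclidean scalar product, $X\wedge Y=XY^T-YX^T$, and $E_1,\dots,E_n$ is the standard basis of $\R^n$. A dot stands for $d/dt$ and a prime for $d/ds$.}
\begin{equation}\label{general}
\epsilon\frac{d}{dt}\big(\mathbf I(\gamma\wedge\dot\gamma)\gamma\big)+(1-\epsilon)\,\mathbf I(\gamma\wedge\dot\gamma)\dot\gamma=\lambda\gamma,\qquad (\gamma,\gamma)=1.
\end{equation}
Here $\lambda$ is a Lagrange multiplier, $\mathbf I=\mathbb I+m\rho^2\,\mathrm{Id}$, and $\epsilon=\sigma/(\sigma\pm\rho)$, with the plus sign for exterior and the minus sign for interior contact. In particular, $\epsilon=-1$ describes a spherical shell of radius $\rho=2\sigma$ that encloses the fixed sphere. We are concerned with the operators
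\begin{equation}\label{operator}
\mathbf I(X\wedge Y)=AX\wedge AY,\qquad A=\diag(a_1,\dots,a_n),\quad a_i>0,
\end{equation}
where the $a_i$ need not be distinct.

For $n=3$, the reduction and the Hamiltonization of the problem are due to Ehlers and Koiller \cite{EK}, and the integrable case $\epsilon=-1$ was found by Borisov and Mamaev \cite{BM}. Gaji\'c and Jovanovi\'c \cite[Theorem 5.2]{GJ} extended this case to all $n$ by mapping it to the zero-energy level of the Neumann system. Their proof has three steps. The Hamiltonization theorem of \cite[Section 5]{Jo} turns \eqref{general}, after a change of time, into a geodesic flow. A diffeomorphism of the sphere makes the metric of that flow conformal to the round one \cite[Lemma 5.1]{GJ}. The Maupertuis principle, with a second change of time, then turns the geodesics into motions in a potential field \cite[Proposition 5.1]{GJ}. The result reappears in \cite{GJ2, DGJ}, again in the setting of the Chaplygin Hamiltonization, and we know of no other proof for $n>3$.

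In Section 2 we prove the theorem, together with its converse, directly from the equation of motion (Theorem \ref{main}). We write the vector $A^{1/2}\gamma$ as its length times its direction, and take one scalar product to find $\lambda$. No auxiliary metric, connection or variational principle appears, and time is changed only once. The same computation works for every $\epsilon$ (Remark \ref{all}).

The substitution itself belongs to \cite{GJ}, where it is part of the statement. What is new here is the observation that it can be applied before, and instead of, any Hamiltonization. Combining a radial projection with a change of time is the basic device of Appell's projective dynamics. Albouy \cite{Al} used it to relate the Neumann and Braden systems, in an argument where a multiplier is also proportional to the energy. For $\epsilon=1$, equation \eqref{general} is the reduced Veselova system of Fedorov and Jovanovi\'c \cite{FeJo}, and there the relation between the multiplier and the energy is known (see \cite[Section 3]{FGM}).

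The integrability of the Neumann system is classical \cite{Mo} and is quoted in \cite{GJ}. To keep the paper self-contained, in Section 3 we verify it on the zero-energy level, allowing equal parameters (Proposition \ref{tori}). We also write the integrals of the ball in the original variables (Remark \ref{original}).

\section{Integrability of the rubber ball rolling over a sphere}

\subsection{Definition of the two systems}
For the operator \eqref{operator}, equation \eqref{general} and the kinetic energy of the ball are
\begin{align}
&\epsilon\frac{d}{dt}\big((A\gamma,\dot\gamma)A\gamma-(A\gamma,\gamma)A\dot\gamma\big)
+(1-\epsilon)\big((A\dot\gamma,\dot\gamma)A\gamma-(A\gamma,\dot\gamma)A\dot\gamma\big)=\lambda\gamma,\label{ball}\\
&L_{red}=\frac{1}{2\epsilon^2}\big((A\dot\gamma,\dot\gamma)(A\gamma,\gamma)-(A\gamma,\dot\gamma)^2\big).\label{energy}
\end{align}

The \emph{Neumann system} is the motion on the sphere $(x,x)=1$ with the Lagrangian $\frac12(x',x')+(A^{-1}x,x)$. Its equation and its energy are
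\begin{equation}\label{neumann}
x''=2A^{-1}x+\mu x,\qquad H=\tfrac12(x',x')-(A^{-1}x,x).
\end{equation}
In both cases, a solution is a curve on the unit sphere that satisfies the equation with some scalar function $\lambda$, respectively $\mu$.

\subsection{Integrability for $\rho=2\sigma$}
Consider the substitution
\begin{equation}\label{subst}
x=\frac{A^{1/2}\gamma}{\sqrt{(A\gamma,\gamma)}},\qquad
ds=-(A\gamma,\gamma)^{-\frac12}dt=-(A^{-1}x,x)^{\frac12}dt.
\end{equation}
It is globally invertible: we have $\gamma=A^{-1/2}x/\sqrt{(A^{-1}x,x)}$, and $ds/dt$ lies between two negative constants.

\begin{thm}[Gaji\'c and Jovanovi\'c \cite{GJ}]\label{main}
Let the inertia operator be given by \eqref{operator} and let $\epsilon=-1$. The substitution \eqref{subst} maps the solutions of \eqref{ball} with $L_{red}=1$ onto the solutions of the Neumann system \eqref{neumann} with $H=0$. Thus the reduced rolling problem is completely integrable.
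\end{thm}

\begin{proof}
Let $\gamma(t)$ be any curve on the unit sphere. Put $y=A^{1/2}\gamma=rx$, where $r=\sqrt{(y,y)}$. Then $(A^{-1}x,x)=r^{-2}$ and
\[
x'=-r\dot x,\qquad x''=r^2\ddot x+r\dot r\dot x.
\]
Multiplied by $A^{-1/2}$, equation \eqref{ball} with $\epsilon=-1$ reads
\begin{equation}\label{y}
\frac{d}{dt}\big((y,y)\dot y-(y,\dot y)y\big)+2\big((\dot y,\dot y)y-(y,\dot y)\dot y\big)=\lambda A^{-1}y.
\end{equation}
Since $\dot y=\dot rx+r\dot x$ and $(x,\dot x)=0$, the two brackets are
\begin{equation}\label{polar}
(y,y)\dot y-(y,\dot y)y=r^3\dot x,\qquad
(\dot y,\dot y)y-(y,\dot y)\dot y=r^3(\dot x,\dot x)x-r^2\dot r\dot x.
\end{equation}
So the left side of \eqref{y} equals $r^3\ddot x+r^2\dot r\dot x+2r^3(\dot x,\dot x)x$. Dividing by $r$, we find that \eqref{ball} is equivalent to
\begin{equation}\label{key}
x''+2(x',x')x=\lambda A^{-1}x.
\end{equation}

The scalar product of the first identity in \eqref{polar} with $\dot y$ gives
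\[
2L_{red}=r^4(\dot x,\dot x)=\frac{(x',x')}{(A^{-1}x,x)}.
\]
Hence $L_{red}=1$ if and only if $H=0$. As $(x,x'')=-(x',x')$, the scalar product of \eqref{key} with $x$ gives $(x',x')=\lambda(A^{-1}x,x)$, that is, $\lambda=2L_{red}$. Therefore a solution with $L_{red}=1$ has $\lambda=2$, and \eqref{key} is the Neumann equation.

Conversely, for a solution of \eqref{neumann} with $H=0$, the scalar product with $x$ gives $\mu=-(x',x')-2(A^{-1}x,x)=-2(x',x')$. So \eqref{key} holds with $\lambda=2$.

The last assertion follows from the integrability of the Neumann system (see \cite{Mo}, or Proposition \ref{tori} below).
\end{proof}

\begin{remark}\label{scaling}
The theorem describes all motions other than the equilibria. Indeed, the scalar product of \eqref{key} with $2x'$ is $(x',x')'=\lambda(A^{-1}x,x)'$. Comparing it with the derivative of $(x',x')=\lambda(A^{-1}x,x)$, we see that $\lambda=2L_{red}$ is constant. The rescaling $\gamma(t)\mapsto\gamma(ct)$ takes solutions of \eqref{ball} to solutions and multiplies $L_{red}$ by $c^2$, so any positive energy can be normalized to $1$.
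\end{remark}

\begin{remark}\label{all}
For an arbitrary $\epsilon\neq0$, the identities \eqref{polar} turn \eqref{ball} into
\[
-\epsilon\big(r^2\ddot x+k\,r\dot r\dot x\big)+(1-\epsilon)r^2(\dot x,\dot x)x=\lambda A^{-1}x,\qquad k=2+\frac1\epsilon,
\]
and the scalar product with $x$ gives $\lambda=r^4(\dot x,\dot x)=2\epsilon^2L_{red}$. The first bracket dictates the new time: for $ds=\epsilon r^{-k}dt$ it equals $\epsilon^2r^{2-2k}x''$. When $L_{red}=1$, we obtain
\[
x''=-\frac2\epsilon(A^{-1}x,x)^{-\frac1\epsilon-1}A^{-1}x+\frac{1-\epsilon}{\epsilon}(x',x')x,\qquad
\frac12(x',x')=(A^{-1}x,x)^{-\frac1\epsilon}.
\]
This is the zero-energy motion on the sphere in the potential $-(A^{-1}x,x)^{-1/\epsilon}$. We thus recover \cite[Proposition 5.1]{GJ} and, for $\epsilon=1$, the relation between the Veselova and Braden systems \cite[Theorem 5.3]{GJ}.
\end{remark}

\section{First integrals and invariant tori}

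Theorem \ref{main} involves a single energy level of the Neumann system,
\[
\mathcal E=\{H=0\}\subset T^*S^{n-1}=\{(x,p)\,\vert\,(x,x)=1,\ (x,p)=0\},\qquad p=x'.
\]
Here we recall the known commuting integrals and check that they are independent on this level. Put $b_i=a_i^{-1}$ and $M_{ij}=x_ip_j-x_jp_i$, so that $\sum_{i<j}M_{ij}^2=(p,p)$.

\subsection{Distinct parameters}
If the $a_i$ are distinct, we have Uhlenbeck's integrals (see \cite{Mo})
\begin{equation}\label{F}
F_i=2x_i^2+\sum_{j\ne i}c_{ij}M_{ij}^2,\qquad c_{ij}=\frac{1}{b_j-b_i}.
\end{equation}
The following lemma and its proof are standard.

\begin{lem}\label{commute}
The functions \eqref{F} Poisson commute.
\end{lem}

\begin{proof}
The function $M_{ij}$ generates the rotations of the $(i,j)$-plane. So, for $k,l\notin\{i,j\}$, it commutes with $x_i^2+x_j^2$, $x_k$, $M_{kl}$ and $M_{ik}^2+M_{jk}^2$. In particular, $P_{ijk}=\{M_{ij}^2,M_{jk}^2\}$ is invariant under cyclic permutations of $i,j,k$. For $i\neq j$ we get
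\[
\{F_i,F_j\}=2c_{ij}\{M_{ij}^2,x_i^2+x_j^2\}+\sum_{k\ne i,j}(c_{ij}c_{jk}+c_{jk}c_{ki}+c_{ki}c_{ij})P_{ijk}=0,
\]
because $c_{ij}^{-1}+c_{jk}^{-1}+c_{ki}^{-1}=0$.
\end{proof}

\subsection{Arbitrary parameters}
Let $I_i=\{j\,\vert\,a_j=a_i\}$, and call an index $i$ \emph{leading} if $i=\max I_i$. The index $n$ is always leading. Define
\[
G_i=\sum_{k\in I_i}\Big(2x_k^2+\sum_{j\notin I_i}\frac{M_{kj}^2}{b_j-b_i}\Big)\quad(i\text{ leading}),\qquad
G_i=\sum_{j\in I_i,\ j>i}M_{ij}^2\quad(\text{otherwise}).
\]
For distinct parameters, $G_i=F_i$. In general the $G_i$ are limits of combinations of Uhlenbeck's integrals, which is the usual way to treat the degenerate Neumann system (see \cite{BKM, DH, Vu}). Directly from the definition,
\begin{equation}\label{relations}
\sum_{i\text{ leading}}G_i=2,\qquad
\sum_{i\text{ not leading}}G_i-\sum_{i\text{ leading}}b_iG_i=2H.
\end{equation}

\begin{prop}\label{tori}
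For any $a_1,\dots,a_n>0$, the functions $G_1,\dots,G_{n-1}$ are commuting integrals of \eqref{neumann}, and their differentials are independent at almost every point of $\mathcal E$. Almost every point of $\mathcal E$ lies on an invariant $(n-1)$-dimensional torus, on which the motion is quasi-periodic in the time $s$.
\end{prop}

\begin{proof}
In \eqref{F} replace each $b_i$ by $b_i+\delta^i$. These numbers are distinct for small $\delta>0$. As $\delta\to0$, we have $\sum_{k\in I_i}F_k\to G_i$ for leading $i$, since the singular terms cancel in pairs, and $-\delta^iF_i\to G_i$ for the other $i$. These are limits of polynomials, coefficient by coefficient. Hence the $G_i$ commute with each other by Lemma \ref{commute}, and with $H$ by \eqref{relations}.

Next, take a point $x$ of the sphere whose nonzero coordinates are exactly the leading ones, and use $p_1,\dots,p_{n-1}$ as coordinates in the fiber over $x$. If $i$ is not leading, then on this fiber $G_i/x_j^2=p_i^2$, where $j=\max I_i$. If $i<n$ is leading, then
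\[
G_i\longrightarrow\frac{1}{b_n-b_i}\sum_{k\in I_i}p_k^2\qquad\text{as}\quad x\to E_n.
\]
These $n-1$ quadratic forms have a triangular Jacobian matrix, whose determinant is a nonzero multiple of $p_1\cdots p_{n-1}$. So, for $x$ close enough to $E_n$, the homogeneous polynomial $\det(\partial G_i/\partial p_j)_{i,j<n}$ in $p$ is not zero. It is therefore nonzero at some point with $(p,p)=2(A^{-1}x,x)$, that is, at a point of $\mathcal E$. Being an $S^{n-2}$-bundle over $S^{n-1}$, the level $\mathcal E$ is a compact connected analytic manifold. Independence at one point thus implies independence almost everywhere on $\mathcal E$.

Finally, by \eqref{relations}, $H$ is an affine function of $G=(G_1,\dots,G_{n-1})$, so $\mathcal E=G^{-1}(\Pi)$ for a hyperplane $\Pi\subset\R^{n-1}$. Since $dH\ne0$ on $\mathcal E$, the maps $G$ and $G\vert_{\mathcal E}\colon\mathcal E\to\Pi$ have the same critical points in $\mathcal E$. By Sard's theorem, the critical values of $G\vert_{\mathcal E}$ form a null set in $\Pi$. Its preimage is a null set in $\mathcal E$, because $G\vert_{\mathcal E}$ is a submersion almost everywhere. It remains to apply the Liouville--Arnold theorem \cite[\S49]{Ar}: in a system with $d$ degrees of freedom, a compact connected component of a regular level of $d$ commuting integrals is a $d$-dimensional torus with quasi-periodic motion.
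\end{proof}

By Theorem \ref{main} and Remark \ref{scaling}, for $\epsilon=-1$ almost all of the phase space $TS^{n-1}$ of the ball is therefore filled by invariant tori, with motion that is quasi-periodic up to the change of time \eqref{subst}.

\begin{remark}\label{original}
In the notation of Section 2, $x\wedge x'=-r^{-1}y\wedge\dot y$ for $\epsilon=-1$. So, for distinct $a_i$, the functions
\[
f_i=\frac{1}{(A\gamma,\gamma)}\Big(2a_i\gamma_i^2L_{red}+\sum_{j\ne i}\frac{a_i^2a_j^2}{a_i-a_j}(\gamma_i\dot\gamma_j-\gamma_j\dot\gamma_i)^2\Big),\qquad i=1,\dots,n,
\]
agree with the $F_i$ on the level $L_{red}=1$. They are homogeneous in the velocities, and hence are integrals of \eqref{ball} with $\epsilon=-1$ at every energy. Their sum is $2L_{red}$.
\end{remark}

\end{document}
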